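# Matching rules for the pinwheel by bisection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of two theorems of Radin: a criterion for the unique ergodicity of inflation tilings, and the existence of matching rules for the pinwheel. For the second, we factor the pinwheel inflation into bisections and draw each cut as an arrow bearing one of twenty labels. Three local rules on the arrows then force the hierarchy.

---

A *prototile* is a closed topological disk in the plane, and a *tile* is its image under an orientation-preserving congruence. A *tiling* is a covering of the plane by tiles with disjoint interiors. For a finite set $S=\{P_j\}$ of prototiles, $X(S)$ denotes the space of all its tilings.

A second space arises from an *inflation rule* $F$, which for some $\lambda>1$ dissects each $\lambda P_j$ into a set of tiles $F(P_j)$. Iteration dissects $\lambda^nP_j$ into a set $F^n(P_j)$. A copy of $F^n(P_j)$, rotated by $\theta$ and translated, is an *$n$-supertile of type $j$ and angle $\theta$*. Tiles are the case $n=0$. The space $X^F(S)$ consists of the tilings in which every finite set of tiles lies in a supertile.

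Our example is Conway's pinwheel rule $C$. The set $S_C$ consists of the right triangle with legs $1,2$ and its mirror image. Put
$$A=(0,0),\quad B=(5,0),\quad G=(4,2),\quad H=(4,0),$$
$$K=(4,1),\quad M=(2,1),\quad N=(2,0).$$
The rule dissects $GAB$ into the five tiles $NAM$, $NHM$, $KMH$, $KMG$, $HGB$, and treats the mirror image likewise. We call any figure similar to this dissection a *block*, and $KMH$ its *central* triangle.

```
                                G
                            .   |\
                        .       | \
                    .           |  \
                M---------------K   \
            .   |   .           |    \
        .       |       .       |     \
    .           |           .   |      \
A---------------N---------------H-------B

                Figure 1
```

We now outline the argument. The main result announced in [7], and proved in [8], is that the pinwheel system can be realized as some $X(\widetilde S)$. Our starting point is that Figure 1 is drawn by four successive cuts,
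$$G\to H,\qquad H\to M,\qquad M\to K,\qquad M\to N.$$
Each cut divides a triangle in two, and both pieces are next cut from the point where that cut ended. This remains true from one level of the hierarchy to the next. The cuts of all levels therefore form one connected tree, along which labels can be checked locally. We write down rules which hold for a triangle exactly when they hold for its two pieces. A comparison of side lengths then shows that the pieces always pair up.

We now state the assumptions and results, which are those of [7]. The tiling spaces are nonempty. In the tilings considered, a tile can be surrounded in only finitely many ways up to congruence. For each prototile $P$, the fraction of the area of $tP$ within distance $1$ of its boundary tends to $0$ as $t\to\infty$. Two tilings are close if their tiles are close in the Hausdorff metric throughout a large disk about the origin.

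**Theorem 1** (Radin [7, 9]). *Suppose that for some $r\ge1$:*

*(a) every $F^r(P_j)$ contains tiles of all types;*

*(b) some $F^r(P_j)$ contains two tiles of one type whose angles differ by an irrational multiple of $\pi$.*

*Then $(X^F(S),\mathbb R^2)$ is uniquely ergodic: it has exactly one translation invariant Borel probability measure.*

**Theorem 2** (Radin [7, 8]). *For some finite set $\widetilde S$ of prototiles, $(X(\widetilde S),\mathbb R^2)$ is uniquely ergodic and metrically conjugate to $(X^C(S_C),\mathbb R^2)$.*

Metric conjugacy means a measure-preserving Borel isomorphism between invariant sets of full measure which commutes with translations. We use three standard facts.

- The tiling spaces above are compact and metrizable, and the congruences act continuously on them [10].
- A continuous action of $\mathbb R^2$ on a nonempty compact metric space has an invariant probability measure.
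- An injective Borel map between standard Borel spaces takes Borel sets to Borel sets [4, Theorem 15.1 and Corollary 15.2].

*Proof of Theorem 1.* Write $X=X^F(S)$, and let $B_R$ be the disk of radius $R$ about the origin. Fix $n$. For $T\in X$ and large $R$, the tiles meeting $B_R$ lie in a supertile of order at least $n$. Splitting it into $n$-supertiles, we see that
$$B_R\text{ is filled by $n$-supertiles of $T$, up to a border of bounded width.}\tag{1}$$
By (a), and (1) applied with $n+r$, all types of $n$-supertile occur. So we may choose $T_{n,j}\in X$ containing $F^n(P_j)$.

Let $f$ be a continuous real function on $X$, and let $R_\theta$ be rotation by $\theta$. Define $g_n(j,\theta)$ as the mean of $f(R_\theta(T_{n,j}-x))$ over $x\in\lambda^nP_j$. It is continuous in $\theta$. By uniform continuity, $f$ takes nearly equal values on tilings which agree on a large disk about the origin. Since most points of a large supertile are far from its boundary, there are numbers $\delta_n\to0$ such that
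$$\Big|\operatorname*{mean}_{x\in\Sigma}f(T-x)-g_n(j,\theta)\Big|\le\delta_n\tag{2}$$
whenever $T\in X$ contains an $n$-supertile $\Sigma$ of type $j$ and angle $\theta$. By (1), (2) and Fubini's theorem, the integral of $f$ against any invariant probability measure lies between $\min g_n-\delta_n$ and $\max g_n+\delta_n$. It therefore suffices to show that $\operatorname{osc}g_n\to0$, where $\operatorname{osc}=\max-\min$.

For a function $g$ of type and angle, let $Wg(j,\theta)$ be the area-weighted mean of $g$ over the tiles of a $1$-supertile of type $j$ and angle $\theta$. Then $W^kg$ is the corresponding mean over $k$-supertiles, and (2) gives $|g_{n+k}-W^kg_n|\le\delta_n$. So we need only show that $\operatorname{osc}W^kg\to0$ for each continuous $g$.

Let $P_1$ be the prototile in (b). By (a), $F^{2r}(P_1)$ contains two tiles of type $1$ with angles $\beta$ and $\beta+\gamma$, where $\gamma/\pi$ is irrational. Hence $F^{2rk}(P_1)$ contains tiles of type $1$ with all the angles $k\beta+i\gamma$, $0\le i\le k$. By (a) again, for each $\eta>0$ there is an $\ell$ such that every $\ell$-supertile contains a tile of type $1$ with angle within $\eta$ of $0$. That tile occupies at least some fixed fraction $c>0$ of the supertile.

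Given $\epsilon>0$, choose $\eta$ so that changing the angle by at most $\eta$ changes $g$ by at most $\epsilon$. The same holds for each $h=W^kg$, since $W$ is an average and commutes with rotations. Every value of $W^\ell h$ is thus a mean of values of $h$ which puts weight at least $c$ within $\epsilon$ of $h(1,0)$. Therefore
$$\operatorname{osc}W^\ell h\le(1-c)\operatorname{osc}h+2c\epsilon .$$
The nonincreasing sequence $\operatorname{osc}W^kg$ thus has limit at most $2\epsilon$. ∎

The pinwheel satisfies (a) and (b) with $r=2$. A block contains both types, which gives (a). For (b), put $\alpha=\arctan\frac12$. The similarity $\sigma:(G,A,B)\mapsto(K,M,H)$ rotates by $-\alpha$, while $\tau:(G,A,B)\mapsto(N,A,M)$ reverses orientation. So the images of $GAB$ under $\sigma\tau$ and $\tau\sigma$ differ by a rotation through $2\alpha$. The number $e^{2i\alpha}=(3+4i)/5$ is not an algebraic integer, hence not a root of unity. The finiteness of surroundings will follow from the construction in Lemma 3.

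We turn to Theorem 2. A *marked triangle* is a triangle with ordered vertices $\Delta=(p,v,w)$, together with a *bit* $0$ or $1$ and one of the five *kinds* below. It must be similar, vertex for vertex, to the model of its kind, with reflections allowed.

| kind | model $(p,v,w)$ | foot $q$ | kind of $\Delta_1$ | kind of $\Delta_2$ |
|:-:|:-:|:-:|:-:|:-:|
| $\mathsf L$ | $(G,A,B)$ | $H$ | $\mathsf Q$ | $\mathsf L$ |
| $\mathsf J$ | $(G,B,A)$ | $H$ | $\mathsf L$ | $\mathsf Q$ |
| $\mathsf Q$ | $(H,G,A)$ | $M$ | $\mathsf V$ | $\mathsf U$ |
| $\mathsf V$ | $(M,H,G)$ | $K$ | $\mathsf L$ | $\mathsf L$ |
| $\mathsf U$ | $(M,H,A)$ | $N$ | $\mathsf J$ | $\mathsf J$ |

We call $p$ the *apex*, $vp$ the *stem*, $pw$ the *flank* and $vw$ the *base*. The table locates a point $q$ on the base. The segment directed from $p$ to $q$ is the *cut* of $\Delta$, and it divides $\Delta$ into its *first* and *second children*
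$$\Delta_1=(q,p,v),\qquad \Delta_2=(q,p,w).$$
The first child gets bit $0$. The second gets the bit opposite to that of $\Delta$. Both children have the cut as their stem. Starting from kind $\mathsf L$ or $\mathsf J$, and cutting until only these two kinds remain, we obtain a block.

The *state* of $\Delta$ consists of its kind, its bit, and the sense (clockwise or not) of $(p,v,w)$. There are twenty states. An *arrow* is a directed closed segment, half-line or line, labelled by a state. The kind of an arrow is the kind of its label. An arrow *passes through* those of its points which are not endpoints.

The state of a triangle determines the states of its children, and which child lies to the left of the cut. Accordingly, the label of an arrow designates a *first side* and a *second side* of the arrow, and *announces* a state on each side.

Consider a family of arrows, no two of which share more than a point. The following rules apply to a marked triangle $\Delta=(p,v,w)$ each of whose sides lies in an arrow.

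**(R1)** The stem is an entire arrow, running from $v$ to $p$, and it announces the state of $\Delta$ on the side where $\Delta$ lies. The arrow along the flank passes through $p$.

**(R2)** If the bit is $0$, the arrow along the base begins at $w$. If the bit is $1$, the arrow along the flank begins at $w$.

**(R3)** Let $a,b$ be the arrows along the two sides at any corner $x$ of $\Delta$, and suppose $a$ begins at $x$. If $\Delta$ is on the first side of $a$, then $b$ ends at $x$ and announces the label of $a$ on the side where $\Delta$ lies. If $\Delta$ is on the second side of $a$, then $b$ passes through $x$.

Note that (R1) makes (R3) vacuous at the apex.

**Lemma 1.** *Suppose each side of $\Delta$ lies in an arrow, and the cut of $\Delta$ is an arrow labelled by the state of $\Delta$. Then:*

*(i) both children obey* (R1)*;*

*(ii) $\Delta$ obeys* (R1) *if and only if $\Delta_1$ obeys* (R2) *and both children obey* (R3) *at $p$;*

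*(iii) $\Delta$ obeys* (R2) *if and only if $\Delta_2$ does;*

*(iv) $\Delta$ obeys* (R3) *at $v$ if and only if $\Delta_1$ does, and at $w$ if and only if $\Delta_2$ does.*

*Proof.* For (i), the cut announces the states of the children, and the arrow along $vw$ passes through $q$.

For (ii), rule (R2) for $\Delta_1$ says that the arrow along $vp$ begins at $v$. The cut begins at $p$, so (R3) for $\Delta_1$ says that the arrow along $vp$ ends at $p$ and announces the state of $\Delta$. For $\Delta_2$ it says that the arrow along $pw$ passes through $p$. These three statements make up (R1) for $\Delta$. When they hold, neither of these two arrows begins at $p$, so (R3) asks nothing more there.

For (iii), the base of $\Delta_2$ is the flank of $\Delta$, the flank of $\Delta_2$ lies in the base of $\Delta$, and the bits are opposite. In (iv) the two conditions concern the same corner and the same arrows. ∎

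A *diagram* is a locally finite tiling of the plane by marked triangles, together with a family of arrows as above, such that every side lies in an arrow, no arrow meets the interior of a triangle, and every triangle obeys the three rules. It has *level $n$* if all its triangles are of kind $\mathsf L$ or $\mathsf J$ and have legs $5^{n/2}$ and $2\cdot5^{n/2}$.

Two triangles of a diagram are *siblings* if they have the same stem. By (R1) they are the two children of a marked triangle $\Delta$, whose state is the label of that stem. The arrows along their flanks pass through their common apex, so they overlap and are one arrow. Thus every side of $\Delta$ lies in an arrow, and by Lemma 1, $\Delta$ obeys the rules.

We may therefore *merge* the siblings, replacing them by $\Delta$ and erasing their stem. The erased arrow contains no side of any other triangle, so the result is again a diagram. Any set of sibling pairs can be merged at once.

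**Lemma 2.** *The triangles of a diagram of level $n$ merge, in blocks, into a diagram of level $n+1$.*

*Proof.* The rules are invariant under scaling, so take $n=0$. First merge all sibling pairs whose stem has kind $\mathsf U$ or $\mathsf V$. Then merge all sibling pairs whose stem has kind $\mathsf Q$. In the resulting diagram no sibling pair has a stem of any of these three kinds, and the triangles are among the following.

| kind | stem | flank | base | kind of stem |
|:-:|:-:|:-:|:-:|:-:|
| $\mathsf J$ | $1$ | $2$ | $\sqrt5$ | $\mathsf U$ |
| $\mathsf L$ | $2$ | $1$ | $\sqrt5$ | $\mathsf V$, $\mathsf L$ or $\mathsf J$ |
| $\mathsf U$ | $\sqrt5$ | $\sqrt5$ | $4$ | $\mathsf Q$ |
| $\mathsf V$ | $\sqrt5$ | $\sqrt5$ | $2$ | $\mathsf Q$ |
| $\mathsf Q$ | $2$ | $4$ | $2\sqrt5$ | $\mathsf L$ or $\mathsf J$ |

Suppose a triangle with stem $a$ has no sibling. Since $a$ is an entire arrow, any side overlapping $a$ lies within $a$. So the triangles across $a$ divide it into whole sides. As $a$ has length $1$, $2$ or $\sqrt5$, there is either one side, or two sides of length $1$.

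Two sides of length $1$ would not be entire arrows, so they would be the flanks of two triangles of kind $\mathsf L$. By (R1) both apexes would be at the midpoint of $a$. These triangles would then be siblings with a stem of kind $\mathsf V$, which is impossible.

So $a$ is a side of a single triangle $\Delta^*$ across from the given one. It is not the stem of $\Delta^*$, by assumption. It is not the flank, by (R1). Hence it is the base, and the stem $a^*$ of $\Delta^*$ begins at an endpoint of $a$. By (R3), $a$ announces the label of $a^*$. The column of base lengths leaves two cases.

1. $\Delta^*$ has kind $\mathsf L$ or $\mathsf J$. Then $a$ has length $\sqrt5$, so it has kind $\mathsf Q$, and therefore $a^*$ has kind $\mathsf U$ or $\mathsf V$.
2. $\Delta^*$ has kind $\mathsf V$. Then $a^*$ has kind $\mathsf Q$, and therefore $a$ has kind $\mathsf L$ or $\mathsf J$.

A stem of kind $\mathsf U$ or $\mathsf V$ would belong to a triangle without a sibling, yet would fit neither case. So there are no such stems, and case 1 cannot occur. A stem of kind $\mathsf Q$ would also belong to a triangle without a sibling, and could fit only case 1. So there are none of these, and case 2 cannot occur either.

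Thus every triangle has a sibling, and every stem has kind $\mathsf L$ or $\mathsf J$. Merge all the pairs. Each new triangle joins an original tile to a triangle of kind $\mathsf Q$, which was itself assembled from four tiles as in Figure 1. ∎

Regard the midpoint of the long leg as a fourth vertex of a pinwheel tile. The tile then has four *edges*, of lengths $1,1,1,\sqrt5$. Let $Y$ be the set of diagrams of level $0$ in which the tiles meet edge to edge.

**Lemma 3.** *$Y$ is nonempty.*

*Proof.* Give the triangles $\sigma^{-n}(K,M,H)$, $n\ge0$, kind $\mathsf L$ and bit $0$. Each is obtained from the next by taking the first child three times. The triangle $\sigma(GAB)$ meets the boundary of $GAB$ only at $\sigma(A)$ and $\sigma(B)$, and contains neither $A$ nor $B$. Hence $\sigma^2(GAB)$ lies in the interior of $GAB$, and our triangles exhaust the plane.

Cut them all down to tiles, and make each cut an arrow labelled by the state of the triangle it divides. Every triangle in this hierarchy lies in the interior of an ancestor, so each of its sides lies in a cut. We apply Lemma 1.

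- Rule (R1) holds throughout, by (i).
- Rule (R2) holds for first children by (ii), and passes to second children by (iii). Every triangle descends from a first child, so it holds throughout.
- Every corner is inherited from a corner created at an end of some cut. There (R3) holds, vacuously at $q$ and by (ii) at $p$. It is passed down by (iv).

Finally, the length of a cut is an integer or an integer multiple of $\sqrt5$. Since $\sqrt5$ is irrational, both sides of the cut are lined entirely by edges of length $1$ in the first case, and by edges of length $\sqrt5$ in the second. So the tiles meet edge to edge. ∎

Next we encode the rules in shapes, by the usual device of bumps and dents.

**Lemma 4.** *There are a finite set $\widetilde S$ of polygonal prototiles and a bijection $Y\to X(\widetilde S)$ which commutes with translations and is obtained by deforming the edges of the tiles.*

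*Proof.* The *star* at a vertex of a diagram in $Y$ is the picture of the arrows, with their directions and labels, in an arbitrarily small neighborhood of the vertex. In particular it records which arrows begin, end or pass through there. The *color* $c(e)$ of a directed edge $e$ is the class, under orientation-preserving congruence, of $e$ together with the stars at its two ends. There are four possible angles between consecutive edges and twenty labels, so only finitely many colors occur in $Y$. Assign to them distinct angles $\theta(c)$ strictly between $10^\circ$ and $20^\circ$.

Direct the edges of each tile counterclockwise, and write $\bar e$ for the reverse of $e$. One third of the way along each edge $e$, attach an isosceles tooth of height $1/100$ and tip angle $\theta(c(e))$. Two thirds of the way along, remove an isosceles notch of the same height and tip angle $\theta(c(\bar e))$.

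Let $\widetilde S$ be the finite set of polygons so obtained, up to orientation-preserving congruence. Each polygon determines its underlying triangle and the stars at its four vertices. By (R1) these determine the marking. Teeth fit the facing notches, so we have an injection $Y\to X(\widetilde S)$.

Now take any tiling in $X(\widetilde S)$. Every interior angle of our polygons exceeds $20^\circ$, except at the tips of teeth, and any two tips together exceed $20^\circ$. So the tip of each notch is occupied by exactly one tooth, of the same angle. If the notch is on $e$, the edge carrying this tooth has color $c(\bar e)$. It therefore has the same length as $e$, and by the position of the tooth it coincides with $\bar e$.

Thus the edges are matched in pairs, and on each pair the two teeth fill the two notches. Straightening them gives an edge-to-edge tiling by triangles. Tiles sharing an edge prescribe the same stars at its ends. Going around a vertex, we see that all tiles there prescribe the same star, whose rays are the edges at that vertex.

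Join the edges into arrows as the stars direct. Each tile, with its four stars, is a copy of one occurring in $Y$. So its sides lie in arrows and it obeys the rules, since these conditions involve only the tile and its stars. The given tiling therefore comes from a diagram in $Y$. ∎

By Lemmas 3 and 4, $\widetilde S$ satisfies the standing assumptions. We need one more fact, which is well known.

**Lemma 5.** *A tiling by congruent pinwheel triangles, mirror images allowed, can be partitioned into blocks in at most one way.*

*Proof.* The central triangle $KMH$ of a block has three properties which make no reference to the partition.

- Its long leg is the long leg of a neighbor. This fails for $HGB$.
- Its short leg lies in the long leg of a neighbor. This fails for $NAM$ and $NHM$.
- The right-angled vertex of the latter neighbor is one of its own vertices. This fails for $KMG$.

So any two partitions have the same central triangles. A central triangle determines its block. ∎

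*Proof of Theorem 2.* Identify $X(\widetilde S)$ with $Y$. Let $\Phi(y)$ be the unmarked tiling by triangles underlying $y\in Y$. The map $\Phi$ is continuous and commutes with translations.

By Lemma 2, each $y$ gives a diagram of every level $n$, whose triangles are $n$-supertiles of $\Phi(y)$. Let $Y_0$ be the set of $y$ for which every disk lies in a single triangle of some level. This set is invariant, and it is Borel because each round of merging is determined locally. By the definition of $X^C(S_C)$, it contains $\Phi(Y_0)$.

We claim that every invariant probability measure $\nu$ on $Y$ has $\nu(Y_0)=1$. A triangle of level $n$ has area $5^n$ and perimeter less than $6\cdot5^{n/2}$. So the points within distance $\rho$ of its boundary occupy a fraction at most $6\rho\,5^{-n/2}$ of it. Averaging over translations in large disks gives
$$\nu\{y: B_\rho\text{ lies in no triangle of level }n\}\le6\rho\,5^{-n/2}.$$
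Letting $n\to\infty$ for each integer $\rho$ proves the claim.

Next, $\Phi$ is injective on $Y_0$. By Lemma 5, $\Phi(y)$ determines the blocks of all levels. Hence it determines all the intermediate triangles, with their kinds and directed cuts. The stem of a triangle is the cut of its parent, so the order of its vertices is determined too.

It remains to recover the bits. A second child has the same vertex $w$ as its parent. For $y\in Y_0$ the ancestors of any triangle exhaust the plane, so they have no common vertex. One of them is therefore a first child. It has bit $0$, and this determines all the bits below it. Finally, every arrow of $y$ meets the interior of a triangle of some level, so it is erased in some merge. It is thus one of the cuts, labelled by a state we have recovered. So $\Phi(y)$ determines $y$.

Since $Y$ is compact and nonempty, it carries an invariant probability measure $\nu$. The map $\Phi$ is a Borel isomorphism of $Y_0$ onto an invariant Borel subset of $X^C(S_C)$. It carries $\nu$ to an invariant probability measure, which must be the unique measure $\mu$ given by Theorem 1. So $\Phi$ is a metric conjugacy. Moreover
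$$\nu(E)=\mu\big(\Phi(E\cap Y_0)\big)$$
for every Borel set $E\subset Y$, so $\nu$ is unique. ∎

We close with some comments on earlier work.

Radin proves Theorem 1 with a family of matrices recording the Fourier coefficients of the tile angles, together with Weyl's criterion [7, 9]. The distribution of the angles is also treated by Frettlöh [2]. The operator $W$ contains the same information as those matrices. Our estimate for it is the classical Doeblin argument for Markov chains, combined with equicontinuity.

Labelled arrows that force a hierarchy go back to Robinson [11]. Mozes [6] extended the method to rectangular substitutions and introduced the measure-theoretic viewpoint, and Radin [8] adapted it to the pinwheel. The closest precedent for our rules is the general construction of Goodman-Strauss [3], in which a supertile stores information on a skeleton of edges and sends it to its vertices along wires. Our arrows are such a skeleton, and the single bit in (R2) does the work of the wires. Cutting each triangle from its most recently created vertex is known in numerical analysis as newest vertex bisection [5]; there the cuts go to midpoints.

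Showing that the rules reproduce themselves one level up is also a standard strategy. It is used for general substitutions by Fernique and Ollinger [1], and by Vereshchagin [12, 13], who repairs and extends their construction for tilings by translates. Those proofs route information through networks of paths inside suitably large supertiles. What we add is the use of bisection for the pinwheel, which removes the routing and reduces self-reproduction to Lemma 1. The theorems of [3, 13] cover far more substitutions, and they also control the tilings made of several infinite supertiles. For such tilings, which form the null set $Y\setminus Y_0$, we prove only the hierarchy of Lemma 2. Theorem 2 requires nothing of them.
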